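\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Cost}{\mathsf{C}}
\newcommand{\Wel}{\mathsf{W}}
\newcommand{\Util}{\mathsf{U}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\lev}{\mathrm{lev}}

\title{No-Regret Learning and Efficiency in Games with Arbitrary Turnover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study repeated games whose players come and go. Lykouris, Syrgkanis and Tardos proved welfare guarantees for such games under three hypotheses: players have low adaptive regret, they leave at random, and the underlying optimization problem has a stable sequence of good solutions. We show that, in simultaneous first-price auctions and in congestion games, a constant-factor guarantee needs none of these. An adversary may choose every arrival and departure, and each player need only have small regret against the best \emph{fixed} strategy over her own lifetime.

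Compared with an optimum that is recomputed in every round, such play obtains a $\sqrt2-1$ fraction of the welfare with XOS bidders and a $3/11$ fraction with subadditive bidders. For nested lifetimes the fractions are $1/2$ and $1/3$, and both are exactly tight. In congestion games, every class of latencies with a finite static price of anarchy keeps a finite price of anarchy, and for polynomials of degree $d$ it is $\Theta(d)^d$. The proofs replace stable solution sequences by the Hardy--Littlewood maximal inequality.
\end{abstract}

\section{Introduction}

The price of anarchy \cite{KP99} measures how much is lost when the users of a system pursue their own interests. It is a small constant for routing with affine latencies and for simple auctions without complements. These constants apply beyond equilibrium: they also hold when the game is repeated and every player has no regret against the best fixed strategy in hindsight \cite{BHLR08,Rou15,ST13}. This is a mild assumption on behavior, met by simple algorithms that observe nothing but their own payoffs.

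The classical guarantees require the same players to be present from the first round to the last. Real populations are different. One advertiser runs a campaign for an afternoon, and another runs one for a year. Flows in a network start and stop, often many at once. The best allocation changes with the population, and a single arrival can change what every player ought to be doing.

Lykouris, Syrgkanis and Tardos \cite{LST16} began the study of efficiency in such populations. Their analysis asks each player to keep up with her part of a changing benchmark, and so it rests on three hypotheses. Players have low \emph{adaptive} regret, that is, low regret on every subinterval of their stay. Departures occur independently at a small rate. Finally, the optimization problem has a near-optimal sequence of solutions in which players seldom move. The first hypothesis is a substantial strengthening of no-regret learning. Standard multiplicative weights does not satisfy it, and with bandit feedback no algorithm does \cite{DGS15}.

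This leaves open the basic question. If players are ordinary no-regret learners, and they come and go in an arbitrary way, is the outcome still efficient? We show that it is, up to a constant factor, in both of the application domains of \cite{LST16}.

\subsection{Our contribution}

In our model each player is present during an interval of rounds, her \emph{lifetime}. Lifetimes and types are arbitrary. A player's regret is measured only over her whole lifetime, against a single fixed strategy. The benchmark is the sum over rounds of the optimum for the players present in that round. Our guarantees are inequalities that hold for every realized history, with an additive error proportional to the players' own regret. They contain no turnover rate, no large-market condition, and no ratio of longest to shortest lifetime.

\paragraph{Our results.}
Table~\ref{tab:results} gives the resulting prices of anarchy. Lifetimes are \emph{nested} if any two are disjoint or comparable by inclusion, as with contracts for a calendar day, month or year.

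\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & Fixed population (known) & Nested lifetimes & Arbitrary lifetimes\\
\midrule
XOS bidders & $e/(e-1)$ & exactly $2$ & in $[2,\,1+\sqrt2]$\\
Subadditive bidders & $2$ & exactly $3$ & in $[3,\,11/3]$\\
Degree-$d$ latencies & $\Theta(d/\log d)^{d+1}$ & $\Theta(d)^d$ & $\Theta(d)^d$\\
\bottomrule
\end{tabular}
\caption{Price of anarchy of no-regret play. The first column is from \cite{ST13,FFGL13,CKST16,ADGMS11}.}
\label{tab:results}
\end{table}

\begin{itemize}
\item In simultaneous first-price auctions (Theorem~\ref{thm:auctions}), welfare is at least a $\sqrt2-1\approx0.414$ fraction of the optimum for XOS bidders and a $3/11$ fraction for subadditive bidders. Outside large markets, the guarantee of \cite{LST16} is $1/4$, for unit-demand bidders and under all three hypotheses above.
\item In weighted congestion games (Theorem~\ref{thm:congestion}), the cost is within a constant of the optimum whenever latencies grow at most polynomially. The constant is independent of the network and of the players, and is below $7.7$ for affine latencies. For unweighted games we obtain a characterization: a class of latencies has finite price of anarchy under arbitrary turnover if and only if it has finite static price of anarchy (Corollary~\ref{cor:iff}).
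\item We prove lower bounds of $2$, $3$ and $(d+1)^{d+1}$ with nested lifetimes (Theorems~\ref{thm:lb-congestion} and~\ref{thm:lb-auctions}). Thus the static constants themselves do not survive when players are only assumed to have ordinary regret guarantees.
\end{itemize}

We do not determine the exact constants for arbitrary lifetimes. Our proofs also use the structure of items and resources, and we leave open whether smoothness alone implies a constant bound.

\paragraph{Our techniques.}
We do not construct a benchmark that the players can follow. Fix a round $\tau$. Each player present at $\tau$ has no regret against the strategy that the optimum of round $\tau$ assigns to her, played for her entire life. The payoff of this deviation depends on the congestion of her resources averaged over her lifetime. Different players average over very different intervals, but all of these intervals contain $\tau$. Every such average is therefore at most the Hardy--Littlewood maximal function of the congestion at $\tau$. Summing over $\tau$ and applying a maximal inequality, one resource at a time, gives the result for congestion games.

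For auctions this argument fails. The usual smoothness inequalities charge a bidder the \emph{mean} price of an item, and the maximal function is unbounded on $\ell^1$: one price spike of height $1$ contributes about $1/j$ at distance $j$. We therefore introduce a form of smoothness that charges \emph{quantiles} of the price, whose maximal functions are bounded on $\ell^1$. An XOS bidder can simply bid a quantile. A subadditive bidder cannot afford to give up the expensive items in this way. We show that she can bid the coordinatewise minimum of several price vectors sampled from her own lifetime. Two samples already remove the logarithmic loss, at the cost of securing a third of her value instead of a half. Our lower bound shows that this loss is real.

\subsection{Related work}

\paragraph{Dynamic populations.}
The closest work is \cite{LST16}. Besides the bound of $1/4$, it uses differential privacy to obtain $1/2$ for gross-substitutes bidders with large supply, asymptotic optimality when participation is also uncertain, and $5/2$ for large affine routing games. These constants are better than ours, under stronger hypotheses. Cummings et al.\ \cite{CLRRW16} derive stable sequences from low coordination complexity. Foster et al.\ \cite{FLLST16} tolerate more churn and require only approximate regret, but still against shifting benchmarks and with stable sequences. Crippa, Gur and Light \cite{CGL25} bound welfare in time-varying smooth games, for players who compete with changing actions and relative to a planner with limited changes. Other work tracks the equilibria of slowly varying games \cite{DMSV23,APFS23}. We know of no earlier constant guarantee for these games, against the round-by-round optimum, that assumes only ordinary regret.

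\paragraph{Static price of anarchy.}
Smoothness is due to Roughgarden \cite{Rou15} and, for mechanisms, to Syrgkanis and Tardos \cite{ST13}. Feldman, Fu, Gravin and Lucier \cite{FFGL13} introduced the idea of bidding a sample of the prices, and our Lemma~\ref{lem:subadditive} extends their symmetry argument from one sample to several. Correa and Cristi \cite{CC23} use symmetry among several samples for subadditive prophet inequalities. Christodoulou et al.\ \cite{CKST16} proved the static auction bounds tight, and also analyze XOS bidders through the distribution of prices.

\paragraph{Maximal inequalities.}
The analytic facts we use are classical \cite{HL30,Doo53}. The constant $1+\sqrt2$ for $\ell^2$ is due to Grafakos and Montgomery-Smith \cite{GM97}, and maximal functions of quantiles appear in work of Str\"omberg \cite{Str79}. Our lower bounds are built on the extremal example for Doob's inequality. The one for congestion games also resembles lower bounds for online load balancing \cite{AAG95}.

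\section{Preliminaries}

\subsection{Model}

\begin{definition}[Repeated game with arbitrary turnover]
There are $T$ rounds and finitely many players. Player $i$ has a fixed type and a nonempty interval $I_i\subseteq[T]$, her lifetime. In round $t$ the players with $t\in I_i$ play the stage game, and $s^t$ denotes their strategy profile. We set $\sigma=1$ if the lifetimes are nested and $\sigma=2$ otherwise.
\end{definition}

\begin{definition}[Lifetime regret]
The regret of player $i$ is
\[
R_i=\Big(\max_{s^\star}\sum_{t\in I_i}\big(u_i(s^\star,s^t_{-i})-u_i(s^t)\big)\Big)^+,
\]
where $x^+=\max(x,0)$, and $u_i=-c_i$ in a cost game. We write $r_i=R_i/|I_i|$ and $R=\sum_iR_i$.
\end{definition}

All these quantities refer to the realized history, so arrivals, departures and types may depend on the play in any way. A player whose type changes, or who restarts her algorithm, can be treated as several players. The \emph{random-departure model} of \cite{LST16} is the special case with $n$ players in each round, each of whom is replaced after the round, independently with probability $p$, by a player of adversarial type.

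\paragraph{Basic notation.}
We write $\OPT=\sum_t\mathrm{OPT}^t$, where $\mathrm{OPT}^t$ is the optimal cost or welfare of the players present in round $t$. The total cost, welfare, utility and revenue of the play are $\Cost$, $\Wel$, $\Util$ and $\Rev$. We abbreviate $\frac1{|I|}\sum_{t\in I}$ to $\avg_{t\in I}$. The price of anarchy is the worst ratio between the play and $\OPT$ when $R=0$ and, in auctions, the bid increment tends to zero.

\subsection{Background from harmonic analysis}

Let $\mathcal I$ consist of all lifetimes and all single rounds. For $f:[T]\to\mathbb R_{\ge0}$ and $\alpha\in(0,1)$, the upper $\alpha$-quantile of $f$ on $I$ is
\[
Q_\alpha(f;I)=\min\big\{y\ge0:\ |\{t\in I:f(t)>y\}|\le\alpha|I|\big\}.
\]
It is nonincreasing in $\alpha$. If $\alpha$ is uniform on $(0,1)$, it is distributed as $f(t)$ for a uniform $t\in I$. Define the two maximal functions
\[
Mf(\tau)=\max_{I\in\mathcal I:\,\tau\in I}\ \avg_{t\in I}f(t),\qquad
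Q^*_\alpha f(\tau)=\max_{I\in\mathcal I:\,\tau\in I}Q_\alpha(f;I).
\]

\begin{lemma}[Maximal inequalities]\label{lem:maximal}
Let $h(\alpha)=1+\sigma(1-\alpha)/\alpha$. For every $f\ge0$:
\begin{enumerate}
\item[(a)] $\sum_\tau Q^*_\alpha f(\tau)\le h(\alpha)\sum_tf(t)$ for all $\alpha\in(0,1)$.
\item[(b)] $\|Mf\|_2\le(1+\sqrt2)\|f\|_2$. If $\sigma=1$, then $\|Mf\|_q\le\frac q{q-1}\|f\|_q$ for all $q>1$.
\item[(c)] $\sum_\tau(Mf(\tau)-2y)^+\le4\sum_tf(t)\ln^+(f(t)/y)$ for all $y>0$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:maximal} gives a short proof.

\subsection{Applications}

\paragraph{Congestion games.}
Player $i$ has a weight $w_i>0$ and a family of allowed sets of resources, such as the paths between her terminals. The load $x_e$ of resource $e$ is the total weight using it, and its latency $\ell_e$ is nonnegative and nondecreasing. Player $i$ pays $c_i(s)=w_i\sum_{e\in s_i}\ell_e(x_e)$, so the social cost is $\sum_ex_e\ell_e(x_e)$. For $A,d\ge1$, a latency has \emph{$(A,d)$-growth} if $\ell(cx)\le Ac^d\ell(x)$ for all $c\ge1$ and $x>0$. Polynomials of degree at most $d$ with nonnegative coefficients have $(1,d)$-growth.

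\paragraph{Simultaneous first-price auctions.}
In each round $m$ items are sold. Bids are nonnegative multiples of an increment $\zeta>0$, and a bid of $0$ means abstaining. Each item goes to its highest bidder, who pays her bid. Ties are broken by a priority order that may depend on the item and the round. The price $\pi_j(t)$ is the highest bid on item $j$ in round $t$, so $\Rev=\sum_{t,j}\pi_j(t)$. Utility is value minus payment, so $\Wel=\Util+\Rev$.

Valuations are monotone with $v(\emptyset)=0$. A valuation is \emph{subadditive} if $v(X\cup Y)\le v(X)+v(Y)$, and \emph{XOS} if it is a maximum of nonnegative additive functions. Unit-demand, gross-substitutes and submodular valuations are XOS, and XOS valuations are subadditive. A subadditive bidder never loses by withdrawing a bid above $v(\{j\})$ on item $j$, so she needs to consider only finitely many strategies.

\section{Price of Anarchy with Arbitrary Turnover via Maximal Inequalities}

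We treat congestion games first, since the maximal function enters there most directly. We then give a general theorem for auctions, which Section~\ref{sec:quantile} applies.

\subsection{Efficiency theorem for congestion games}

\begin{theorem}[Main theorem for congestion games]\label{thm:congestion}
Suppose all latencies have $(A,d)$-growth, and let $K=8eA(d+\ln A)$. For all lifetimes and every play,
\[
\Cost\le\Gamma\cdot\OPT+2R,\qquad\text{where }\ \Gamma=2A(d+1)^d+4eA^2K^d.
\]
For polynomials of degree at most $d$ this gives $\Gamma\le13(22d)^d$. For affine latencies one can take $\Gamma=7.7$.
\end{theorem}

\begin{proof}
Let $x_e(t)$ be the load of the play in round $t$. Let $s_i^{\star,\tau}$ be the strategy of $i$ in the optimum of round $\tau$, and $o_e(\tau)$ the load of that optimum. For each $\tau\in I_i$, regret against the fixed strategy $s_i^{\star,\tau}$ gives
\[
\avg_{t\in I_i}c_i(s^t)\le r_i+w_i\sum_{e\in s_i^{\star,\tau}}\avg_{t\in I_i}\ell_e\big(x_e(t)+w_i\big).
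\]
Here $w_i\le o_e(\tau)$, and $I_i$ is one of the intervals in the definition of $M$ at $\tau$. Summing over all $i$ and all $\tau\in I_i$,
\begin{equation}\label{eq:key}
\Cost\le R+\sum_e\sum_\tau o_e(\tau)\cdot M\big[\ell_e\big(x_e(\cdot)+o_e(\tau)\big)\big](\tau).
\end{equation}

Fix a resource and drop its index. We may assume $\ell(x)>0$ for $x>0$, since otherwise the growth condition forces $\ell\equiv0$. Considering the cases $x\ge do$ and $x<do$ separately shows that, for $o>0$,
\begin{equation}\label{eq:split}
\ell(x+o)\le eA\,\ell(x)+A(d+1)^d\ell(o).
\end{equation}
Let $f(t)=\ell(x(t))$. Writing $o(\tau)$ as $\int_0^{o(\tau)}dz$, we have
\[
o(\tau)Mf(\tau)\le\int_0^{o(\tau)}2\ell(Kz)\,dz+\int_0^\infty\big(Mf(\tau)-2\ell(Kz)\big)^+dz.
\]
The first integral is at most $2AK^do(\tau)\ell(o(\tau))$. By Lemma~\ref{lem:maximal}(c), the sum over $\tau$ of the second is at most
\begin{align*}
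4\sum_tf(t)\int_0^\infty\ln^+\frac{\ell(x(t))}{\ell(Kz)}\,dz
&\le4\sum_tf(t)\int_0^{x(t)/K}\Big(\ln A+d\ln\frac{x(t)}{Kz}\Big)dz\\
&=\frac{4(d+\ln A)}K\sum_tx(t)\ell(x(t)).
\end{align*}
By the choice of $K$, the last coefficient is $1/(2eA)$. Substituting these bounds and \eqref{eq:split} into \eqref{eq:key} gives
\[
\Cost\le R+\big(A(d+1)^d+2eA^2K^d\big)\OPT+\Cost/2,
\]
which is the general claim.

Now let $\ell_e(x)=a_ex+b_e$ and $K_2=1+\sqrt2$. By \eqref{eq:key}, Lemma~\ref{lem:maximal}(b) and Cauchy--Schwarz,
\[
\Cost\le R+\OPT+\sum_ea_e\|o_e\|_2\|Mx_e\|_2\le R+\OPT+K_2\sqrt{\OPT\cdot\Cost}.
\]
Let $z>0$ solve $z^2=K_2z+1$. Using $2\sqrt{\OPT\cdot\Cost}\le z\OPT+\Cost/z$ and rearranging gives $\Cost\le z^2\OPT+\frac{2z^2}{z^2+1}R$. Finally, $z^2<7.7$.
\end{proof}

The growth condition cannot be weakened, even for a fixed population.

\begin{corollary}[Characterization]\label{cor:iff}
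Let $\mathcal L$ be a class of positive nondecreasing latencies. Unweighted congestion games with latencies in $\mathcal L$ have finite price of anarchy under arbitrary turnover if and only if their pure Nash equilibria have finite price of anarchy.
\end{corollary}

\begin{proof}
Repeating a pure equilibrium gives zero regret, which proves one direction. For the other, Roughgarden \cite[Section~5]{Rou15} shows that the worst pure price of anarchy is the infimum of $\lambda/(1-\mu)$ over the pairs with $\mu<1$ such that
\[
y\ell(x+1)\le\lambda y\ell(y)+\mu x\ell(x)\qquad\text{for all $\ell\in\mathcal L$ and integers $x\ge0$, $y\ge1$.}
\]
So such a pair exists, and we may assume $\mu>0$. Choose $c\in(1,1/\mu)$ and put $x=\lfloor cy\rfloor$. Then $(1-\mu c)\,\ell(\lfloor cy\rfloor+1)\le\lambda\ell(y)$. Iterating $\lceil\log_c2\rceil$ times gives $\ell(2y)\le A\ell(y)$ for some $A\ge2$ depending only on $\lambda$ and $\mu$. The extension $x\mapsto\ell(\lceil x\rceil)$ then has $(A,\log_2A)$-growth, and Theorem~\ref{thm:congestion} applies.
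\end{proof}

\subsection{Efficiency theorem for auctions}

The next definition is a smoothness condition in which the deviating bidder is charged quantiles of the prices.

\begin{definition}[Quantile smoothness]
Let $\gamma>0$ and let $\nu$ be a distribution on $(0,1)$. A class of valuations is \emph{$(\gamma,\nu)$-quantile smooth} if the following holds in every play. For every bidder $i$ with a valuation in the class and every set $S$ of items, there is a bid vector $b^\star$ supported on $S$ with
\[
\gamma\avg_{t\in I_i}u_i(b^\star,s^t_{-i})\ge v_i(S)-\sum_{j\in S}\Big(\zeta+\E_{\alpha\sim\nu}\,Q_\alpha(\pi_j;I_i)\Big).
\]
\end{definition}

Let $O^\tau$ be the set of bidders who receive a nonempty bundle in the optimum of round $\tau$, so $|O^\tau|\le m$. If every bidder has nonnegative total utility, as is assumed in \cite{LST16}, set
\[
\Err=\sum_\tau\sum_{i\in O^\tau}r_i\ \le\ R.
\]
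Otherwise set $\Err=R$.

\begin{theorem}[Efficiency theorem for auctions]\label{thm:meta}
If the valuations are $(\gamma,\nu)$-quantile smooth, then for all lifetimes and every play,
\[
\OPT\le\gamma\,(\Util+\Err)+\kappa\,\Rev+\zeta mT,\qquad\text{where }\ \kappa=\E_{\alpha\sim\nu}\,h(\alpha).
\]
\end{theorem}

\begin{proof}
Let $\bar u_i$ be the average utility of $i$ over her lifetime. For $i\in O^\tau$, let $S_i^\tau$ be her bundle in the optimum of round $\tau$. Regret against the bid that quantile smoothness provides for $S_i^\tau$ gives
\[
\gamma(\bar u_i+r_i)\ge v_i(S_i^\tau)-\sum_{j\in S_i^\tau}\big(\zeta+\E_\nu\,Q^*_\alpha\pi_j(\tau)\big).
\]
Sum over $i\in O^\tau$ and over $\tau$. The bundles of one round are disjoint, so by Lemma~\ref{lem:maximal}(a) the right side sums to at least $\OPT-\zeta mT-\kappa\Rev$.

On the left, bidder $i$ appears at most $|I_i|$ times. If all $\bar u_i\ge0$, the sum is therefore at most $\gamma(\Util+\sum_\tau\sum_{i\in O^\tau}r_i)$. In general $\bar u_i+r_i\ge0$, because abstaining has utility zero, and so the sum is at most $\gamma(\Util+R)$.
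\end{proof}

\section{Quantile Smoothness via Sampling}\label{sec:quantile}

We now verify quantile smoothness for the two valuation classes. The deviations depend on the prices over the bidder's whole lifetime. They appear only in the analysis, and no bidder needs to find them.

\subsection{XOS bidders}

\begin{lemma}[Bidding a quantile]\label{lem:xos}
For every $\alpha\in(0,1)$, XOS valuations are $(\frac1{1-\alpha},\nu)$-quantile smooth, where $\nu$ is the point mass at $\alpha$.
\end{lemma}

\begin{proof}
Choose $a_j\ge0$ with $\sum_{j\in S}a_j=v_i(S)$ and $\sum_{j\in X}a_j\le v_i(X)$ for all $X\subseteq S$. Let $y_j=Q_\alpha(\pi_j;I_i)+\zeta$, which is a multiple of $\zeta$. Bid $y_j$ on each $j\in S$ with $a_j>y_j$, and abstain elsewhere. Each of these bids wins in at least a $1-\alpha$ fraction of $I_i$. The average utility is therefore at least $(1-\alpha)\sum_{j\in S}(a_j-y_j)^+$.
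\end{proof}

\subsection{Subadditive bidders}

\begin{lemma}[Bidding the minimum of samples]\label{lem:subadditive}
For every integer $k\ge3$, subadditive valuations are $(k,\nu_k)$-quantile smooth, where $\nu_k$ has density $k(k-1)\alpha^{k-2}(1-\alpha)$. The corresponding value of $\kappa$ is $1+2\sigma/(k-2)$.
\end{lemma}

\begin{proof}
For $t\in I_i$, let $\theta_j(t)$ be the least positive bid with which $i$ would win item $j$ in round $t$. She wins $j$ exactly when she bids at least $\theta_j(t)$, and $\zeta\le\theta_j(t)\le\pi_j(t)+\zeta$.

Draw $t_1,\dots,t_k$ independently and uniformly from $I_i$. For each $l\in[k]$, define a bid vector $b^l$ supported on $S$ by
\[
b^l_j=\min\Big\{\min_{l'<l}\big(\theta_j(t_{l'})-\zeta\big),\ \min_{l'>l}\theta_j(t_{l'})\Big\},
\]
where an empty minimum is $+\infty$. When $b^l$ is played in round $t_l$, it wins $j\in S$ exactly when $l$ is the first index minimizing $\theta_j(t_l)$. The $k$ winning sets therefore partition $S$, and by subadditivity their values add up to at least $v_i(S)$. Each item is paid for once, and the payment is at most the second smallest of $\theta_j(t_1),\dots,\theta_j(t_k)$. Let $\pi_j^{(2)}$ be the second smallest of $\pi_j(t_1),\dots,\pi_j(t_k)$. Then
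\[
\sum_{l=1}^ku_i(b^l,s_{-i}^{t_l})\ge v_i(S)-\sum_{j\in S}\big(\zeta+\pi_j^{(2)}\big).
\]
The vector $b^l$ is independent of $t_l$. So each term on the left has expectation at most the average utility of the best fixed bid supported on $S$, and we take $b^\star$ to be that bid.

It remains to identify $\E\pi_j^{(2)}$. The sampled prices of item $j$ are distributed as $Q_{\alpha_l}(\pi_j;I_i)$ for independent uniform $\alpha_1,\dots,\alpha_k$. The second smallest price corresponds to the second largest $\alpha_l$, whose law is $\nu_k$. This proves quantile smoothness. Finally $\E_{\nu_k}[1/\alpha]=k/(k-2)$, which gives the stated $\kappa$.
\end{proof}

The case $k=2$ is the deviation of \cite{FFGL13}. The lemma's inequality still holds there, but $\kappa$ is infinite, which is why another sample is needed.

\subsection{Efficiency guarantee}

\begin{theorem}[Main theorem for simultaneous first-price auctions]\label{thm:auctions}
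For all lifetimes and every play,
\[
\Wel\ge\frac1c\,\big(\OPT-\zeta mT\big)-\Err,
\]
where $c=1+\sqrt2$ for XOS bidders and $c=11/3$ for subadditive bidders. If the lifetimes are nested, the same holds with $c=2$ and $c=3$ respectively.
\end{theorem}

\begin{proof}
Since $\Wel=\Util+\Rev$, it suffices to obtain the inequality of Theorem~\ref{thm:meta} with $\gamma=\kappa=c$.

For XOS bidders, Lemma~\ref{lem:xos} gives $(\gamma,\kappa)=(\frac1{1-\alpha},h(\alpha))$. Take $\alpha=1/2$ if $\sigma=1$, and $\alpha=2-\sqrt2$ if $\sigma=2$.

For subadditive bidders and $\sigma=1$, Lemma~\ref{lem:subadditive} with $k=3$ gives $(\gamma,\kappa)=(3,3)$. For $\sigma=2$, the choices $k=3$ and $k=4$ give $(3,5)$ and $(4,3)$. Adding the two inequalities with weights $1/3$ and $2/3$ gives $(11/3,11/3)$.
\end{proof}

To see the size of the error terms, suppose that $R_i\le\Lambda\sqrt{|I_i|}$ for all $i$. With $N$ strategies, payoffs in a unit range and $\bar n$ players in total, multiplicative weights achieves this with high probability for $\Lambda=O(\sqrt{\log(N\bar nT)})$. Bandit algorithms achieve it with an extra factor of $\sqrt N$, and neither needs to know the lifetime \cite{CL06}. If all lifetimes are at least $L$, every $r_i$ is then at most $\Lambda/\sqrt L$. In the model of \cite{LST16} we obtain the following.

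\begin{corollary}[Random departures]
In the random-departure model with $T\ge1/p$, suppose that $R_i\le\Lambda\sqrt{|I_i|}$ for all $i$. Then $\E R\le\Lambda nT\sqrt{2p}$. In auctions with nonnegative utilities, $\E\,\Err\le5\Lambda mT\sqrt p$.
\end{corollary}

\begin{proof}
By Cauchy--Schwarz, $R\le\Lambda\sqrt{\bar n\cdot nT}$. Since $\E\bar n\le2pnT$, Jensen's inequality gives the first bound.

For the second, condition on the history up to round $\tau$, which determines $O^\tau$. Each $i\in O^\tau$ has $|I_i|\ge\min(G,T-\tau+1)$, where $G\ge1$ is geometric with parameter $p$. We have $\E G^{-1/2}\le\sum_{g\le1/p}pg^{-1/2}+\sqrt p\le3\sqrt p$. Also $\sum_\tau(T-\tau+1)^{-1/2}\le2\sqrt T\le2T\sqrt p$. Now use $|O^\tau|\le m$.
\end{proof}

\begin{remark}
Under the normalization $\E\,\OPT\ge\rho mT$ of \cite{LST16}, XOS bidders thus obtain a fraction $\sqrt2-1-(5\Lambda\sqrt p+\zeta)/\rho$ of the optimum. Our deviations bid only on an optimal bundle. The result therefore also holds when the number of bids per player is capped, as in \cite{LST16}, provided the optimal bundles respect the cap.
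\end{remark}

\begin{remark}
The proofs use the shape of the lifetimes only through Lemma~\ref{lem:maximal}. Suppose instead that each player is active during an interval of hours on each of an interval of days. Averaging over one coordinate at a time gives $\|Mf\|_2\le(1+\sqrt2)^2\|f\|_2$. By Chebyshev's inequality, part (a) then holds with $h(\alpha)=(1+\sqrt2)^4/\alpha^2$. So the price of anarchy remains constant for affine latencies and, taking $k=4$, for subadditive bidders.
\end{remark}

\section{Lower Bounds via Random Trees}

We show that the auction bounds for nested lifetimes are exact, and that the dependence on $d$ in Theorem~\ref{thm:congestion} is optimal up to the constant in the base. In these examples no player ever changes her strategy, so the bounds apply to swap regret as well. Repeating each round makes all lifetimes as long as desired.

\subsection{The tree and its patterns}

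The rounds are the $T=B^H$ leaves of a complete $B$-ary tree of height $H$, in order. We identify a node with its interval of leaves, and leaves have height $0$. Fix an integer $D\ge2$ and let $q=1-1/D$.

A \emph{pattern} $\omega$ gives every node other than the root a label in $[D]$. A node is \emph{closed} if its label is $1$. It is \emph{active} if neither it nor any ancestor is closed. The \emph{level} $\lev(\omega,t)$ is the height of the lowest active node containing $t$. For a uniformly random pattern,
\[
\Pr[\lev(\omega,t)=0]=q^H,\qquad\Pr[\lev(\omega,t)=k]=q^{H-k}(1-q)\quad(1\le k\le H).
\]

Let $I$ be a node of height $k\ge1$ and let $J$ be a child of $I$. Write $\Omega_{I,J}$ for the set of patterns in which $I$ is active and $J$ is closed. Equivalently, $\lev(\omega,\tau)=k$, where $\tau$ is any leaf of $J$. Let $\mu$ be the uniform distribution on $\Omega_{I,J}$. For $t\in I\setminus J$, the level at $t$ has the same law under $\mu$ as it has given only that $I$ is active. It is at most $k$, and it is at least $l$ with probability
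\[
F_0=1,\qquad F_l=1-q^{k-l+1}\quad(1\le l\le k).
\]
Levels at leaves of different children of $I$ are independent under $\mu$.

We always choose $B$ last. The notation $o(1)$ refers to $B\to\infty$ with the other parameters fixed, and is uniform over nodes and deviations.

\begin{lemma}[Mixing]\label{lem:mixing}
For $Y\subseteq\Omega_{I,J}$ and $0\le l\le k$, let $\xi(t)=\mu\big(Y\cap\{\lev(\cdot,t)\ge l\}\big)-F_l\,\mu(Y)$. Then $\avg_{t\in I}\xi(t)^2\le2/B$.
\end{lemma}

\begin{proof}
Pick one leaf from each child of $I$. For the $B-1$ leaves $t$ outside $J$, the functions $\one[\lev(\cdot,t)\ge l]-F_l$ are orthogonal in $L^2(\mu)$ and have norm at most $1$. Their inner products with $\one_Y$ are the numbers $\xi(t)$, so by Bessel's inequality the squares sum to at most $1$. The leaf in $J$ adds at most $1$. Now average over the choice of leaves.
\end{proof}

\subsection{Congestion games}

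\begin{theorem}[Lower bound for congestion games]\label{thm:lb-congestion}
For every integer $d\ge1$ and every $\epsilon>0$, there is an unweighted congestion game with nested lifetimes and latencies $\ell_e(x)=x^d$ that has a zero-regret play with $\Cost\ge\big((d+1)^{d+1}-\epsilon\big)\OPT$.
\end{theorem}

\begin{proof}
The resources are the pairs $(\omega,\chi)$, where $\omega$ is a pattern and $\chi$ gives each internal node a color in $[D]$. For each node $I$ of height $k\ge1$ and each color $c$, there are $n_k$ players with lifetime $I$. Their \emph{home} strategy consists of the resources in which $I$ is active and $\chi(I)=c$. For each child $J$ of $I$, they also have the strategy consisting of the resources with $\omega\in\Omega_{I,J}$. All these strategies have the same size, because $1-q=1/D$.

In the play, everyone uses her home strategy. A resource of level $l$ in round $t$ then has load $x_l=\sum_{k\ge\max(l,1)}n_k$.

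Consider a player with lifetime $I$. In every round her latency per resource is $\bar\ell=\E[x_{\lev(\omega,t)}^d\mid I\text{ active}]$, which does not depend on $B$. Suppose she switches to the strategy for a child $J$. In rounds outside $J$, the levels of her resources have the same law as before. She also adds one to the load on the $q$ fraction of them with $\chi(I)\ne c$. Her average latency per resource is thus at least $(1-1/B)(\bar\ell+q)$, which exceeds $\bar\ell$ for large $B$. So her regret is zero.

In round $\tau$, a planner can move every player to the strategy for the child containing $\tau$. A resource of level $k\ge1$ then has load $Dn_k$, and a resource of level $0$ is unused. Hence
\[
\frac{\Cost}{\OPT}\ge\frac{\sum_{k=1}^Hq^{-k}x_k^{d+1}}{\sum_{k=1}^Hq^{-k}(Dn_k)^{d+1}}.
\]
Let $\phi=q^{1/(d+1)}$ and $n_k=\lceil n\phi^k\rceil$. As $n\to\infty$, the right side tends to
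\[
\frac1H\sum_{k=1}^H\Big(\frac{1-\phi^{H-k+1}}{D(1-\phi)}\Big)^{d+1}.
\]
This tends to $(D(1-\phi))^{-(d+1)}$ as $H\to\infty$, and $D(1-\phi)\to1/(d+1)$ as $D\to\infty$.
\end{proof}

\begin{remark}
The base $d+1$ is the constant in Doob's inequality. If a player's own weight is negligible, the shift by $o_e(\tau)$ disappears from \eqref{eq:key}. For latencies $a_ex^d$, nested lifetimes and $R=0$, H\"older's inequality and Lemma~\ref{lem:maximal}(b) with exponent $1+1/d$ then give $\Cost\le(d+1)^{d+1}\OPT$.
\end{remark}

\subsection{Auctions}

\begin{theorem}[Lower bounds for auctions]\label{thm:lb-auctions}
For every $\epsilon>0$, there is a simultaneous first-price auction with XOS bidders and nested lifetimes that has a zero-regret play with $\OPT\ge(2-\epsilon)\Wel$. With subadditive bidders, there is one with $\OPT\ge(3-\epsilon)\Wel$. In both cases $\zeta$ can be taken arbitrarily small.
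\end{theorem}

The two examples share a construction. Its main difficulty is that a single fixed bid can cover many bundles at once, hoping to win whichever is cheap in the current round. The construction makes such hedging unprofitable.

\paragraph{Items and prices.}
Let $Z$ be the number of patterns. There are $ZT$ \emph{common} items $(\omega,a)$, where $a\in\mathbb Z_T$. Fix rational numbers $\beta_0\ge\dots\ge\beta_H>0$, and any $\zeta\le1$ of which they are all multiples. In each round $t$ there are two additive bidders who live only for that round. Both value $(\omega,a)$ at $\beta_{\lev(\omega,t)}$, and both bid their values. They have zero utility and zero regret.

\paragraph{Long-lived bidders.}
Fix a lowest height $k_0\ge1$. For each node $I$ of height $k\ge k_0$ and each $c\in\mathbb Z_T$, there is a bidder with lifetime $I$. Ties are broken in favor of these bidders. She has a \emph{private} item that nobody else values, and for each $\tau\in I$ she has a \emph{clause}
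\[
S_\tau=\{(\omega,c-\tau):\lev(\omega,\tau)=k\}.
\]
Her clauses are disjoint, and each has $Z_k=Zq^{H-k}(1-q)$ items. We identify $S_\tau$ with $\Omega_{I,J}$, where $J$ is the child containing $\tau$, and equip it with $\mu$. Her valuation is
\[
v(X)=Z_k\max\Big\{(1+\epsilon)g_k\,\one[X\text{ contains her private item}],\ \max_{\tau\in I}f_\tau(X\cap S_\tau)\Big\},
\]
where the numbers $g_k>0$ and the functions $f_\tau$ are specified below. It is XOS if the $f_\tau$ are additive, and subadditive if they are subadditive. In the play she bids $\zeta$ on her private item and nothing else.

In round $\tau$, the $\tau$-clauses of all bidders present are disjoint, so the planner can give each bidder her own. Normalizing by the number of common items,
\begin{align}
\frac{\mathrm{OPT}^\tau}{ZT}&\ge\sum_{k=k_0}^Hq^{H-k}(1-q)\,f_\tau(S_\tau),\label{eq:lb-opt}\\
\frac{\text{welfare in round }\tau}{ZT}&=\E\,\beta_{\lev(\omega,\tau)}+(1+\epsilon)\sum_{k=k_0}^Hq^{H-k}(1-q)\,g_k,\label{eq:lb-wel}
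\end{align}
where $f_\tau(S_\tau)$ will depend only on the height $k$.

\paragraph{Deviations.}
Fix a long-lived bidder, a bid vector $b$, and a clause $S_\tau$. Put $\beta_{-1}=\infty$ and let $Y_l=\{j\in S_\tau:\beta_l\le b_j<\beta_{l-1}\}$ for $0\le l\le k$. An item of $Y_l$ is won exactly in the rounds in which its level is at least $l$. The remaining items of $S_\tau$ are never won. Let $X_\tau^t$ be the part of $S_\tau$ won in round $t$, and define
\[
P_\tau=\sum_{l=0}^k\beta_lF_l\,\mu(Y_l).
\]

\begin{lemma}[Hedging does not pay]\label{lem:hedging}
Suppose that $g_k$ does not depend on $B$ and that the following hold.
\begin{enumerate}
\item[(i)] There is an $\eta>0$, independent of $B$, such that $f_\tau(X)\le g_k$ whenever $\mu(X)<\eta$.
\item[(ii)] For every $b$ and $\tau$ there is a number $V_\tau\le P_\tau+g_k$ such that $\Delta_\tau=\avg_{t\in I}(f_\tau(X^t_\tau)-V_\tau)^+$ is $o(1)$.
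\end{enumerate}
Then, for large $B$, the bidder has zero regret.
\end{lemma}

\begin{proof}
Measure values and payments per round, in units of $Z_k$. Her utility in the play is $G-\zeta/Z_k=G-o(1)$, where $G=(1+\epsilon)g_k$.

Call a clause \emph{heavy} if $\sum_l\mu(Y_l)\ge\eta$. By (i), the other clauses are never worth more than $g_k$. By Lemma~\ref{lem:mixing}, her average payment on a clause is at least $P_\tau-o(1)$. For a heavy clause, $P_\tau\ge\beta_k(1-q)\eta$, a positive constant. So for large $B$ her payment on every heavy clause is at least $\Delta_\tau$. Her average value under $b$ is at most
\[
\max\Big\{G\,\one[\text{she bids on her private item}],\ g_k,\ \max_{\tau\text{ heavy}}V_\tau\Big\}+\sum_{\tau\text{ heavy}}\Delta_\tau.
\]
Now subtract her payments. If the first term attains the maximum, her utility is at most $G-\zeta/Z_k$. If the second does, it is at most $g_k$. If a heavy clause $\tau$ does, the other heavy clauses pay for their own terms in the sum, and her utility is at most $V_\tau+\Delta_\tau-P_\tau+o(1)\le g_k+o(1)$. For large $B$, none of these exceeds her utility in the play.
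\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-auctions} for XOS bidders]
Let $k_0$ be the least integer with $q^{k_0}\le1/3$, and set
\[
\beta_l=q^l,\qquad f_\tau(X)=4q^k\mu(X),\qquad g_k=(2-\sqrt q)^2q^k.
\]
Condition (i) holds with $\eta=1/4$, since $g_k\ge q^k$. For (ii), take $V_\tau=4q^k\sum_lF_l\,\mu(Y_l)$. Lemma~\ref{lem:mixing} gives $\Delta_\tau=o(1)$, and
\[
V_\tau-P_\tau=\sum_l\mu(Y_l)\,F_l\,(4q^k-q^l).
\]
It suffices to show $F_l(4q^k-q^l)\le g_k$ for each $l$. For $l=0$ this holds because $4q^k-1\le q^k$. For $l\ge1$, put $y=q^{l-k}$. Then
\[
F_l(4q^k-q^l)=q^k(1-q/y)(4-y)=q^k(4+q-y-4q/y)\le q^k(2-\sqrt q)^2.
\]
So the play has zero regret.

Here $\E\beta_{\lev}=q^H(1+H(1-q))$. By \eqref{eq:lb-opt} and \eqref{eq:lb-wel}, $\OPT/\Wel$ is at least a quantity that tends to $4/\big(1+(1+\epsilon)(2-\sqrt q)^2\big)$ as $H\to\infty$. This tends to $2$ as $D\to\infty$ and $\epsilon\to0$.
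\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-auctions} for subadditive bidders]
Take $D=2$ and $k_0=1$. Set $\beta_0=1$ and $\beta_l=2^{-H}$ for $l\ge1$. For height $k$, let $\delta=2^{-k}$ and $g_k=\delta/8$.

For $t\in I\setminus J$, let $E_t\subseteq S_\tau$ be the set of items of level $0$ in round $t$. Membership requires $k$ specific nodes not to be closed. So $\mu(E_t)=\delta$, and $\mu(E_t\cap E_{t'})\ge\delta^2$ for all $t,t'\in I\setminus J$. Call $X\subseteq S_\tau$ \emph{small} if $\mu(X\cap E_t)<\delta^2/2$ for some $t\in I\setminus J$. Subsets of small sets are small. Two small sets, with witnesses $t$ and $t'$, cannot cover $E_t\cap E_{t'}$, and so cannot cover $S_\tau$. It follows that
\[
f_\tau(X)=\begin{cases}0&\text{if }X=\emptyset,\\ g_k&\text{if $X$ is small and nonempty},\\ 3g_k&\text{if }X=S_\tau,\\ 2g_k&\text{otherwise}\end{cases}
\]
is monotone and subadditive.

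Condition (i) holds with $\eta=\delta^2/2$. For (ii) there are two cases. If $\mu(Y_0)\ge\delta/4$, then $P_\tau\ge2g_k$, and we take $V_\tau=3g_k$. Otherwise we take $V_\tau=g_k$. For $t\notin J$ we have $X_\tau^t\cap E_t=Y_0\cap E_t$. By Lemma~\ref{lem:mixing} with $l=1$ and Chebyshev's inequality,
\[
\mu(Y_0\cap E_t)<\delta\mu(Y_0)+\delta^2/4<\delta^2/2
\]
in all but an $o(1)$ fraction of the rounds of $I$. In those rounds $X_\tau^t$ is small, so $\Delta_\tau=o(1)$. Hence the play has zero regret.

Finally $\E\beta_{\lev}\le2\cdot2^{-H}$, so \eqref{eq:lb-opt} and \eqref{eq:lb-wel} give
\[
\frac{\OPT}{\Wel}\ge\frac{3H/16}{2+(1+\epsilon)H/16}.
\]
This tends to $3$ as $H\to\infty$ and $\epsilon\to0$.
\end{proof}

\appendix
\section{Classical maximal inequalities}\label{app:maximal}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
For $y>0$, the set $A_y=\{\tau:Mf(\tau)>y\}$ is the union of the intervals of $\mathcal I$ on which $f$ has average above $y$. Take a minimal subfamily with the same union. No round lies in more than $\sigma$ of its members: among three intervals with a common point, one is covered by the other two, and among two nested intervals, one is covered by the other. Each member $I$ satisfies $\sum_I(y-f)^+\le\sum_I(f-y)^+$. Summing over the members,
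\begin{equation}\label{eq:cover}
\sum_{\tau\in A_y}(y-f(\tau))^+\le\sigma\sum_t(f(t)-y)^+.
\end{equation}

(a) For $f=\one_E$ and $y=\alpha$, \eqref{eq:cover} reads $\alpha|A_\alpha\setminus E|\le\sigma(1-\alpha)|E|$. Hence $|\{M\one_E>\alpha\}|\le h(\alpha)|E|$. For general $f$, we have $Q_\alpha^*f(\tau)>y$ exactly when $M\one_{\{f>y\}}(\tau)>\alpha$. So $|\{Q^*_\alpha f>y\}|\le h(\alpha)|\{f>y\}|$, and we integrate over $y>0$.

(b) Let $g=Mf$, so $g\ge f$. Multiplying \eqref{eq:cover} by $q(q-1)y^{q-2}$ and integrating over $y>0$ gives
\[
\sum_\tau\big((q-1)g^q-qfg^{q-1}+f^q\big)\le\sigma\sum_tf^q.
\]
For $f\not\equiv0$, H\"older's inequality shows that $K=\|g\|_q/\|f\|_q$ satisfies $(q-1)K^q-qK^{q-1}\le\sigma-1$. If $\sigma=1$, this gives $K\le q/(q-1)$. If $q=2$, it gives $K\le1+\sqrt2$.

(c) Each interval $I$ in the minimal cover of $A_z$ satisfies $z|I|\le z|I|/2+\sum_If\,\one[f>z/2]$. Therefore $|A_z|\le\frac{2\sigma}z\sum_tf(t)\,\one[f(t)>z/2]$. Integrating over $z>2y$ gives
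\[
\sum_\tau(Mf(\tau)-2y)^+\le2\sigma\sum_tf(t)\ln^+(f(t)/y).\qedhere
\]
\end{proof}

\end{document}
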